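# The computational price of frequentist coverage for functionals in constrained inverse problems: A tight square-root gap

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much length is lost when a finite-sample confidence interval for a linear functional in a constrained Gaussian inverse problem must be efficiently computable. With $m$ observations, the simultaneous strict bounds interval is within a factor $O(\sqrt m)$ of every valid interval, at every parameter. We prove that no polynomial-time construction improves the order of this factor unless $\mathsf{NP}\subseteq\mathsf{BPP}$. The lower bound holds for a single bin of an explicit unfolding problem with a nonnegative response matrix and only nonnegativity constraints. Under the corresponding standard assumptions, it persists with unlimited offline calibration, with nearly exponential running time, and on average over a prior. We then give a polytope on which the interval conjectured by Burrus is valid at every level and short. Yet any generally valid method that accesses the constraints through convex programs must solve exponentially many of them to improve on ignoring the data. Finally, we show that the optimal likelihood ratio threshold in the original setting of the Burrus conjecture is NP-hard to approximate within $m^{1-\epsilon}$.

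## 1 Introduction

Physical constraints such as nonnegativity allow uncertainty quantification in ill-posed problems without a regularizing prior. The resulting intervals should have guaranteed coverage, be short, and be computable in high dimensions. This paper asks whether all three requirements can be met together.

We consider the model
$$
y=Kx^*+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,I_m),\qquad x^*\in\mathcal X\subseteq\mathbb R^p, \tag{1.1}
$$
where the matrix $K$ and the polyhedron $\mathcal X$ are known. The quantity of interest is $h^\top x^*$. Fix $\alpha\in(0,1)$. A possibly randomized interval $\mathcal I(y)$ is *valid* if
$$
\mathbb P_x\big(h^\top x\in\mathcal I(y)\big)\ge1-\alpha\qquad\text{for all }x\in\mathcal X .
$$
Its length is denoted $|\mathcal I|$. The classical valid construction is the simultaneous strict bounds (SSB) interval (Stark, 1992),
$$
\mathcal I_{\mathsf{SSB}}(y)=\{h^\top x:\ x\in\mathcal X,\ \|y-Kx\|_2^2\le Q_{\chi^2_m}(1-\alpha)\},
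$$
where $Q$ denotes a quantile function. It costs two convex programs, but it is conservative because it covers all functionals at once.

### 1.1 Beyond the Burrus conjecture

Define the log-likelihood ratio (LLR) statistic
$$
\lambda(\mu,y)=\min_{x\in\mathcal X,\ h^\top x=\mu}\|y-Kx\|_2^2-\min_{x\in\mathcal X}\|y-Kx\|_2^2 .
$$
Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. Burrus (1965) and Rust and Burrus (1972) conjectured that, for $\mathcal X=\mathbb R^p_{\ge0}$, the one-at-a-time strict bounds (OSB) interval
$$
\mathcal I_{\mathsf{OSB}}(y)=\{\mu:\lambda(\mu,y)\le z_{\alpha/2}^2\}
$$
is valid. Batlle et al. (2023) refuted the conjecture. They restored coverage by replacing $z^2_{\alpha/2}$ with one of the maximum quantiles
$$
\mathsf{MQ}_{\mu,1-\alpha}=\sup_{x\in\mathcal X,\ h^\top x=\mu}Q_{F_x}(1-\alpha),\qquad \mathsf{MQ}_{1-\alpha}=\sup_\mu\mathsf{MQ}_{\mu,1-\alpha}, \tag{1.2}
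$$
where $F_x$ is the law of $\lambda(h^\top x,y)$ under $\mathbb P_x$.

Computing (1.2) in high dimensions was left open. It is a chance-constrained program, and such programs are NP-hard in general, but that does not decide this particular one. Stanley et al. (2025) approximate a localized version by sampling. Batlle et al. (2025) calibrate two modified statistics and suggest looking for others that are easier to calibrate.

Behind these efforts is a question that does not depend on the choice of statistic. *Is there an efficient construction that is always valid and removes the conservativeness of simultaneous strict bounds?* We show that, in the worst case, there is not.

### 1.2 Summary and outline

1. **The price of simultaneous strict bounds.** Section 2 records that the SSB interval loses at most a factor $O(\sqrt m)$ against any valid interval.

2. **A matching lower bound for all efficient intervals.** Our main result, Theorem 3.1, gives explicit nonnegative problems in which a valid interval has length $O(m^{-1/2})$ on a set of parameters. Unless NP is easy, every efficient valid interval has length of order one somewhere on that set.

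3. **A valid Burrus interval that general methods cannot match.** Theorem 4.1 exhibits the same gap on a polytope where the short valid interval is $\mathcal I_{\mathsf{OSB}}$ itself. For methods that access the constraints through convex programs, the bound is unconditional.

4. **Hardness of calibration.** Theorem 5.1 shows that, under nonnegativity constraints, it is NP-hard to tell whether (1.2) is at most $m^\epsilon$ or at least $(1-\epsilon)m$.

Complete proofs are in the supplement.

### 1.3 Other related work

**Optimal intervals over convex sets.** For worst-case length over a convex set, affine intervals are nearly optimal and can be found by convex programming (Donoho, 1994; Juditsky and Nemirovski, 2009). Cai and Low (2004) treat length over a prescribed convex subset. For monotone and convex regression, one interval is nearly optimal at every parameter (Cai, Low and Xia, 2013). Expected size as a design criterion is studied by Pratt (1961) and Schafer and Stark (2009). Our lower bounds concern length at favorable parameters, and its average, so they are consistent with the tractability of worst-case length.

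**Statistical–computational gaps.** Most known gaps rely on average-case conjectures (Berthet and Rigollet, 2013) or on restricted classes of algorithms. Recent examples in inference concern robust confidence sets (Diakonikolas et al., 2026) and linear functionals in sparse regression (Xie and Huang, 2026). Zhang, Wainwright and Jordan (2014) obtain a gap for sparse estimators from a worst-case assumption. In (1.1) there is neither sparsity nor contamination, and maximum likelihood is a convex program. The hardness comes from the coverage requirement. We know of no earlier computational lower bound for interval length in this model.

**Sources of the techniques.** Coset coding and soft covering are due to Wyner (1975a,b). Decatur, Goldreich and Ron (1999) used wiretap codes to separate computational from statistical sample complexity. Hardness with preprocessing goes back to Bruck and Naor (1990), and hardness of polytope containment to Freund and Orlin (1985). Hiding part of a convex body from an oracle is in the spirit of Bárány and Füredi (1987).

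## 2 The price of simultaneous strict bounds

Throughout, $C$ is a constant that depends only on $\alpha$ and may change from line to line.

**Proposition 2.1** (Upper bound). *In every instance of (1.1), for every valid interval $\mathcal I$ and every $x\in\mathcal X$,*
$$
\mathbb E_x|\mathcal I_{\mathsf{SSB}}|\le C\sqrt m\;\mathbb E_x|\mathcal I| .
$$

*Proof sketch.* Compare both sides with the local modulus of continuity. The argument is standard; see Appendix A. ∎

**Model of computation.** An interval *runs in time $t$* if it is computed by a randomized machine that reads the binary digits of each entry of $y$ in order and outputs rational or infinite endpoints. The machine must halt within $t$ steps whenever $\|y\|_\infty\le2^m$. Circuits similarly receive digits of $y$ and random bits. Polynomial-size circuits model unlimited offline work on a fixed problem, followed by efficient processing of the data.

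For a Gaussian vector with rational mean, the first $t$ digits can be simulated with total variation error $2^{-m}$ in time polynomial in $t$, $m$ and the bit length of the mean. We omit this error below.

## 3 A matching lower bound for all efficient intervals

The randomized exponential time hypothesis (ETH) implies that 3-SAT with $N$ clauses has no bounded-error algorithm running in time $2^{o(N)}$ (Impagliazzo, Paturi and Zane, 2001).

**Theorem 3.1** (Computational gap in nonnegative unfolding). *There are entrywise nonnegative matrices $K_n\in\mathbb Q^{m\times p}$, computable in time polynomial in $n$, with $m\asymp n\log n$ and $p=O(n^3)$, and finite sets $\mathcal H_n\subset\mathbb R^p_{\ge0}$, such that the following holds. Take $K=K_n$, $\mathcal X=\mathbb R^p_{\ge0}$, $h^\top x=x_1$ and any $\alpha\in(0,1)$.*

*(i) For large $n$, there is a valid interval $\mathcal I_n^*$ with $\mathbb E_x|\mathcal I_n^*|\le C/\sqrt m$ for all $x\in\mathcal H_n$.*

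*(ii) Suppose that, for all large $n$, $\mathcal I_n$ is valid and $\mathbb E_x|\mathcal I_n|\le(1-\alpha)/2$ for all $x\in\mathcal H_n$.*

- *If $\mathcal I_n$ runs in polynomial time, then $\mathsf{NP}\subseteq\mathsf{BPP}$.*
- *If $\mathcal I_n$ has polynomial-size circuits, then $\mathsf{NP}\subseteq\mathsf{P/poly}$.*
- *If $\mathcal I_n$ runs in time $\exp(m/\log^\kappa m)$, for a certain universal constant $\kappa$, then the randomized ETH fails.*

Together with Proposition 2.1, this identifies the price of efficiency as $\Theta(\sqrt m)$.

**Corollary 3.2** (Optimality of simultaneous strict bounds). *Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, every valid polynomial-time $\mathcal I_n$ satisfies, for infinitely many $n$ and some $x\ge0$,*
$$
\mathbb E_x|\mathcal I_n|\ge C^{-1}\sqrt m\;\mathbb E_x|\mathcal I^*_n| .
$$

The benchmark $\mathcal I_n^*$ is a single valid interval, chosen before $\mathcal I_n$ and $x$, so the loss is purely computational. It can be evaluated with $\exp(O(m/\log m))$ arithmetic operations, so the time bound in (ii) is sharp up to the power of the logarithm.

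**Corollary 3.3** (Gap on average). *Suppose that one-way functions secure against polynomial-size circuits exist. Then there are efficiently samplable priors on $\mathbb R^p_{\ge0}$ under which $\mathcal I_n^*$ has average length at most $C/\sqrt m$, while every valid interval with polynomial-size circuits has average length at least $1-\alpha-o(1)$.*

### 3.1 Proof outline of Theorem 3.1

One block of the data is very precise and spells out a Boolean formula. The other block is a noisy encoding of a truth assignment. It reveals that the assignment is nearly integral but says almost nothing about which assignment it is. If the formula is far from satisfiable, near integrality forces $x_1\approx0$. If it is satisfiable, the same data are compatible with every $x_1\in[0,1]$. A short valid interval therefore refutes the formula.

**Formulas.** An *$n$-formula* $\psi$ has $n$ clauses, each with three slots, and $3n$ available variables. The literal $(i,\beta)$ asserts that variable $i$ equals $\beta\in\{0,1\}$. We number the literals $1,\dots,6n$ and write $\bar\ell$ for the negation of $\ell$. Slot $o$ holds the literal $\psi(o)$, and each literal fills at most $D$ slots. We call $\psi$ *far* if every assignment violates at least $\delta n$ clauses. The constants $D$ and $\delta$ come from the following result.

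**PCP theorem** (Dinur, 2007, with the degree reduction of Papadimitriou and Yannakakis, 1991). *There are constants $\delta\in(0,1)$ and $D,\kappa_0\in\mathbb N$ such that the following holds. Given a 3-CNF formula $\chi$ with $N\ge2$ clauses and an integer $n\ge N(\log_22N)^{\kappa_0}$, one can compute in time polynomial in $n$ an $n$-formula that is satisfiable if $\chi$ is satisfiable and far otherwise.*

To reach exactly $n$ clauses from the usual statement, take as many disjoint copies as fit and add clauses on fresh variables. This at most halves $\delta$.

**Codes.** Set
$$
a=2^{-8},\qquad k=4\lceil\log_2n\rceil,\qquad d=3nk .
$$

**Lemma 3.4** (Hiding a bit in Gaussian noise). *In time polynomial in $n$ one can list sets $\mathcal C_0,\mathcal C_1\subset\{0,1\}^k$, each of size $2^{k/2}$ and at Hamming distance more than $k/10$ from each other, with the following property. Let $p_0,p_1$ be Gaussian laws with identity covariance and means at most $2a$ apart, and let $\bar p=(p_0+p_1)/2$. For each $\beta$, the average of $p_{c_1}\otimes\dots\otimes p_{c_k}$ over $c\in\mathcal C_\beta$ is within total variation distance $1/(2n^2)$ of $\bar p^{\otimes k}$.*

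*Proof sketch.* Take two distant cosets of a linear code with large dual distance. See Appendix B.1. ∎

**The forward operator.** The vector $x\ge0$ consists of:

- the quantity of interest $\mu=x_1$;
- weights $\xi_{ic}$, for each variable $i$ and each $c\in\mathcal C_0\cup\mathcal C_1$;
- weights $f_{o\ell}$ and $g_{o\ell}$, for each slot $o$ and literal $\ell$;
- slacks $\sigma_r$ for each clause $r$, and $\sigma'_\ell$ for each literal $\ell$.

For $i\le3n$, $j\le k$ and $\beta\in\{0,1\}$, define the linear forms
$$
w_{(i,\beta)}=\sum_{c\in\mathcal C_\beta}\xi_{ic},\qquad \theta_{ij\beta}=\sum_{c:\,c_j=\beta}\xi_{ic}.
$$
Let $Ax=b^\psi$ denote the $19n$ equations
$$
\begin{aligned}
w_{(i,0)}+w_{(i,1)}&=1 &&\text{for each variable } i, &&\text{(A1)}\\
\textstyle\sum_\ell \ell^q(f_{o\ell}+g_{o\ell})&=\psi(o)^q &&\text{for each slot } o\text{ and } q=0,1,2, &&\text{(A2)}\\
\textstyle\sum_of_{o\ell}+Dw_{\bar\ell}+\sigma'_\ell&=D &&\text{for each literal }\ell, &&\text{(A3)}\\
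\textstyle\mu+\sum_{o\in r}\sum_\ell g_{o\ell}+\sigma_r&=3 &&\text{for each clause } r. &&\text{(A4)}
\end{aligned}
$$
The matrix $A$ is nonnegative and does not depend on $\psi$. We set
$$
K_nx=(n^4Ax,\ a\theta)
$$
and split $y=(y',y'')$ and $\varepsilon=(\varepsilon',\varepsilon'')$ accordingly. Thus $m=19n+2d$, and $p=O(n^3)$ because $2^{k/2}\le4n^2$.

Departure from integrality is measured by
$$
T(x)=\frac1d\sum_{i,j}\theta_{ij0}\theta_{ij1},\qquad\text{with unbiased estimator}\qquad \widehat T=\frac1{a^2d}\sum_{i,j}y''_{ij0}y''_{ij1}.
$$

**Lemma 3.5** (Integrality controls the functional). *Let $C_1=160D/\delta$. If $\psi$ is far, $x\ge0$ and $\|Ax-b^\psi\|_\infty\le\eta\le1/2$, then $\mu\le C_1(T(x)+n^2\eta)$.*

*Proof sketch.* Round $w$ to an assignment and sum over the violated clauses. See Appendix B.2. ∎

**The hard parameters.** For an $n$-formula $\psi$ and $\mathbf c=(c^1,\dots,c^{3n})\in\mathcal C_0^{3n}$, define $x(\psi,\mathbf c)$ by
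$$
\xi_{ic^i}=1,\qquad g_{o,\psi(o)}=1,\qquad \sigma'_\ell=Dw_\ell,
$$
with all other coordinates zero. This point has $Ax=b^\psi$, $\mu=0$ and $T=0$. Let $\mathcal H_n$ be the set of these points with $\psi$ far. Let $\mathbb P_\psi$ be the law of $y$ when $x^*=x(\psi,\mathbf c)$ and $\mathbf c$ is uniform.

**The short interval.** Let $y'_\star$ be the entry of $y'$ corresponding to the first equation in (A4). Define
$$
\mathcal I^*_n(y)=\begin{cases}\big[0,\ C_1\big(\widehat T+2a^{-2}(\alpha d)^{-1/2}+2/n\big)_+\big]&\text{if }\|y'-n^4b^\psi\|_\infty\le n\text{ for some far }\psi,\\[2pt] \big[0,\ n^{-4}(y'_\star+n)_+\big]&\text{otherwise.}\end{cases}
$$
The only candidate for $\psi$ is found by rounding $n^{-4}y'$. Trying all $2^{3n}$ assignments decides whether it is far.

**Lemma 3.6** (A short valid interval). *For large $n$, $\mathcal I_n^*$ is valid on all of $\mathbb R^p_{\ge0}$. Its expected length at $x(\psi,\mathbf c)$ is at most $C$ for every $\psi$, and at most $C/\sqrt m$ if $\psi$ is far.*

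*Proof sketch.* Combine Lemma 3.5 with a variance bound for $\widehat T$. See Appendix B.3. ∎

**Lemma 3.7** (Satisfiable formulas force long intervals). *If $\psi$ is satisfiable, every valid interval $\mathcal I$ satisfies $\mathbb E_\psi|\mathcal I\cap[0,1]|\ge1-\alpha-3/n$.*

*Proof sketch.* Encode a satisfying assignment and apply Lemma 3.4. See Appendix B.4. ∎

Since $\mathbb P_\psi$ can be sampled without knowing whether $\psi$ is satisfiable, these lemmas yield the theorem (Appendix B.5).

## 4 A valid Burrus interval that general methods cannot match

The benchmark in Section 3 is expensive to evaluate. We now show that the gap remains when the benchmark is the OSB interval, if the competing method must be valid for every constraint set.

An *oracle* for a polytope $\mathcal X$ receives a lower semicontinuous convex function $F:\mathbb R^p\to(-\infty,\infty]$ and returns a minimizer of $F$ over $\mathcal X$. A *black-box method* knows $K$, $h$ and $y$, may use unlimited computation and randomness, and learns about $\mathcal X$ only through adaptive queries. It is *valid* if it has coverage for every polytope $\mathcal X\subseteq[-1,1]^p$ and every oracle for it. An evaluation of the LLR costs two queries, so this model includes Monte Carlo calibration at adaptively chosen parameters.

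Let
$$
\phi(t)=\mathbb E\min\{|t+Z/a|,1\},\qquad Z\sim\mathcal N(0,1).
$$
Appendix C.2 shows that $\phi(0)<\phi(1)<1$. Fix rationals $0<\nu\le\phi(1)-\phi(0)$ and $0<\gamma<\min\{1/C_1,1-\phi(1)\}$. Choose an integer $L$ with $0\le L-\phi(1)d-\sqrt d\le2$.

Let $\mathcal X_0$ be the polytope of all $x=(\mu,u,s,v)\in[0,1]\times[-1,1]^d\times[0,1]\times\mathbb R^d$ satisfying
$$
\|u\|_1\le(1-\gamma\mu)d,\qquad \|u\|_1\le L-\nu\gamma\mu d+(1-s)d,\qquad \|v\|_\infty\le s. \tag{4.1}
$$
Set $Kx=(au,v)$ and $h^\top x=\mu$, so that $m=2d$. Let $\bar{\mathbb P}$ be the law of $y$ when $x^*=(0,u,0,0)$ with $u$ uniform on $\{\pm1\}^d$.

**Theorem 4.1** (Gap against the Burrus interval). *The following statements hold as $n\to\infty$.*

*(i) On $\mathcal X_0$, the interval $\mathcal I_{\mathsf{OSB}}$ is valid at every level, and $\bar{\mathbb E}|\mathcal I_{\mathsf{OSB}}|\le C/\sqrt m$.*

*(ii) Every valid black-box method that makes at most $e^{m/30}$ queries has $\bar{\mathbb E}|\mathcal I|\ge1-\alpha-o(1)$ when run on $\mathcal X_0$.*

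*(iii) Consider a polynomial-time method that receives $K$, $h$, $y$ and linear inequalities defining a polytope, and is valid on every input. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, for infinitely many $n$ it has $\bar{\mathbb E}|\mathcal I|>(1-\alpha)/2$ on some input with the same set of pairs $(Kx,h^\top x)$ as in (i).*

The OSB interval depends only on this set of pairs, so it is also valid and short on the inputs in (iii). The length in (ii) is that of the rule which ignores the data and reports $[0,1]$ with probability $1-\alpha$.

The exponential order in (ii) is sharp. One can check $\mathcal X\subseteq\mathcal X_0$ with one query for each of the $2^{O(m)}$ facets of $\mathcal X_0$, report the OSB interval of $\mathcal X_0$ if the check succeeds, and report the SSB interval otherwise.

Part (i) rests on a general criterion for the Burrus conjecture to hold.

**Lemma 4.2** (A sufficient condition for Burrus coverage). *If $\mathbb P_x(\lambda(h^\top x,y)=0)\ge1/2$, then $\mathbb P_x(h^\top x\in\mathcal I_{\mathsf{OSB}})\ge1-\alpha/2$ for every $\alpha$.*

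*Proof sketch of Lemma 4.2 and Theorem 4.1.* The function $\sqrt\lambda$ is $1$-Lipschitz in $y$, so the lemma follows from Gaussian isoperimetry. The constraints (4.1) are chosen to make it apply at every $x$. For the lower bounds, we adjoin to $\mathcal X_0$ points with $\mu=1$ that are hard to find and whose mixture is close to $\bar{\mathbb P}$. See Appendix C. ∎

## 5 Hardness of calibrating the likelihood ratio test

We return to nonnegativity constraints. Since $\lambda(h^\top x^*,y)\le\|\varepsilon\|_2^2$, the threshold $Q_{\chi^2_m}(1-\alpha)=(1+o(1))m$ is always valid. No efficient algorithm can be guaranteed to improve on it appreciably, even when the optimal threshold is far smaller.

**Theorem 5.1** (Inapproximability of the maximum quantile). *Fix $\alpha,\epsilon\in(0,1)$ and let $\mathcal X=\mathbb R^p_{\ge0}$. Given integer $K$ and $h$ with $p\le3m$ and entries bounded by $m^2$ in absolute value, it is NP-hard to distinguish between*
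$$
\mathsf{MQ}_{1-\alpha}\le m^\epsilon\qquad\text{and}\qquad\mathsf{MQ}_{0,1-\alpha}\ge(1-\epsilon)m .
$$

As $\epsilon$ is arbitrary, both quantities in (1.2) are NP-hard to approximate within a factor $m^{1-\epsilon}$.

*Proof sketch.* A shortest path in a directed graph sets the radius of a high-dimensional $\ell_1$ ball. Fixing $h^\top x$ adds an arc, which can shrink the ball only if the graph has two prescribed disjoint paths. See Appendix D. ∎

## 6 Discussion

One-at-a-time intervals were introduced to avoid the dimension dependence of simultaneous strict bounds. Our results show that, among efficient methods, the worst-case factor $\sqrt m$ cannot be avoided, whichever statistic or calibration scheme is used. The hard problems are constructed for this purpose, and the constants are large. The results do not rule out substantial gains for a given instrument, but a guarantee of such gains must use structure beyond convexity. Several questions remain.

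- **Structured operators.** Is the price of efficiency bounded for totally positive kernels, such as Gaussian smearing?
- **The number of unknowns.** Theorem 3.1 is tight in $m$, with $p$ polynomial in $m$. The exact price as a function of $p$ is open.
- **Cones.** Theorem 4.1 uses a bounded polytope. We do not know whether it has an analogue for $\mathcal X=\mathbb R^p_{\ge0}$, where the OSB interval would have to be valid at all signal-to-noise ratios.

---

# Supplementary Material

Below, $\|\cdot\|$ is the Euclidean norm. We repeatedly use Pratt's identity $\mathbb E|\mathcal I\cap S|=\int_S\mathbb P(\mu\in\mathcal I)\,d\mu$. The projection $\Pi$ onto a closed convex set $S$ is $1$-Lipschitz and satisfies
$$
\|y-z\|^2\ge\|y-\Pi y\|^2+\|\Pi y-z\|^2\qquad\text{for all }z\in S. \tag{P}
$$

## A Proofs in Section 2

Fix $x$ and let $S_t=\{h^\top x':x'\in\mathcal X,\ \|K(x'-x)\|\le t\}$. Shrinking $x'$ toward $x$ shows that $|S_t|\le t|S_1|$ for $t\ge1$.

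Markov's inequality gives $Q_{\chi_m^2}(1-\alpha)\le m/\alpha$. Hence $\mathcal I_{\mathsf{SSB}}\subseteq S_t$ with $t=1+\|\varepsilon\|+\sqrt{m/\alpha}$, and
$$
\mathbb E_x|\mathcal I_{\mathsf{SSB}}|\le(2+\alpha^{-1/2})\sqrt m\,|S_1| .
$$
If $\|K(x'-x)\|\le1$, validity at $x'$ and the Neyman–Pearson lemma give $\mathbb P_x(h^\top x'\in\mathcal I)\ge\Phi(z_\alpha-1)$. Pratt's identity then yields $\mathbb E_x|\mathcal I|\ge\Phi(z_\alpha-1)|S_1|$. This proves Proposition 2.1. ∎

## B Proofs in Section 3

### B.1 Proof of Lemma 3.4

A Hamming ball of radius $k/10$ has at most $2^{0.47k}<2^{k/2}$ points. Thus, for every subspace of $\mathbb F_2^k$ of dimension at most $k/2$, some vector is at distance more than $k/10$ from it.

Starting from $\{0\}$ and adjoining such vectors, we obtain a subspace $\mathcal D$ of dimension $k/2$ whose nonzero elements have weight more than $k/10$. Let $\mathcal C_0=\mathcal D^\perp$. Choose $c^*$ at distance more than $k/10$ from $\mathcal C_0$, and let $\mathcal C_1=\mathcal C_0+c^*$. Exhaustive search does all this in time $2^{O(k)}$.

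Identify laws with densities and put $\tau=(p_0-p_1)/(p_0+p_1)$. Then $p_\beta/\bar p=1+(-1)^\beta\tau$ and $\mathbb E_{\bar p}\tau=0$. If the means are $2a'\le2a$ apart, then $\tau=\tanh(a'Y)$, where $Y$ is the coordinate along their difference, measured from their midpoint. Therefore
$$
\rho:=\mathbb E_{\bar p}\tau^2\le a^2(1+a^2)\le2^{-15}. \tag{B.1}
$$
Expand $\prod_j(1+(-1)^{c_j}\tau_j)$ and average over $c\in\mathcal C_\beta$. The density of the mixture with respect to $\bar p^{\otimes k}$ is
$$
1+\sum_{S\in\mathcal D\setminus\{0\}}\pm\prod_{j:S_j=1}\tau_j .
$$
The terms are orthogonal, so the $\chi^2$ divergence is at most $2^{k/2}\rho^{k/10}\le2^{-k}\le n^{-4}$. Total variation distance is at most half the square root of the $\chi^2$ divergence. ∎

### B.2 Proof of Lemma 3.5

Combining the three rows (A2) for a slot $o$ gives
$$
\sum_\ell(\ell-\psi(o))^2(f_{o\ell}+g_{o\ell})\le(1+\psi(o))^2\eta\le49n^2\eta .
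$$
In particular, $\sum_{\ell\ne\psi(o)}f_{o\ell}\le49n^2\eta$. The row with $q=0$ then gives $f_{o,\psi(o)}+\sum_\ell g_{o\ell}\ge1-50n^2\eta$. By (A4),
$$
\mu\le\sum_{o\in r}f_{o,\psi(o)}+151n^2\eta\qquad\text{for every clause } r. \tag{B.2}
$$
By (A1) and (A3),
$$
\sum_of_{o\ell}\le Dw_\ell+(D+1)\eta\qquad\text{for every literal }\ell. \tag{B.3}
$$

Assign to variable $i$ a value $\beta$ that maximizes $w_{(i,\beta)}$. At least $\delta n$ clauses are violated, and all their literals are false. Average (B.2) over these clauses and apply (B.3) to the $3n$ false literals:
$$
\mu\le\frac D{\delta n}\sum_i\min_\beta w_{(i,\beta)}+\frac{3(D+1)\eta}\delta+151n^2\eta . \tag{B.4}
$$
By (A1), $\max_\beta w_{(i,\beta)}\ge1/4$, so $\min_\beta w_{(i,\beta)}\le4w_{(i,0)}w_{(i,1)}$. Writing $d_H$ for Hamming distance and summing over unordered pairs,
$$
\sum_j\theta_{ij0}\theta_{ij1}=\sum_{\{c,c'\}}d_H(c,c')\,\xi_{ic}\xi_{ic'}\ge\frac k{10}\,w_{(i,0)}w_{(i,1)} .
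$$
Hence $\sum_i\min_\beta w_{(i,\beta)}\le40dT(x)/k=120nT(x)$. Substituting in (B.4) proves the lemma. ∎

### B.3 Proof of Lemma 3.6

*Coverage.* Fix any $x\ge0$. The event $\mathcal E=\{\|\varepsilon'\|_\infty\le n\}$ fails with probability at most $38ne^{-n^2/2}$, which is below $\alpha/2$ for large $n$. On $\mathcal E$, the second branch of $\mathcal I_n^*$ covers $\mu$, because $\mu$ is at most the left side of (A4).

The first branch can be used on $\mathcal E$ only if $\|Ax-b^\psi\|_\infty\le2n^{-3}$ for some far $\psi$. This is a property of $x$ alone, so assume that it holds. Lemma 3.5 gives $\mu\le C_1(T(x)+2/n)$.

By (A1), $\theta_{ij0}+\theta_{ij1}\le3/2$. The products $y''_{ij0}y''_{ij1}$ are independent, with variances $1+a^2\theta_{ij0}^2+a^2\theta_{ij1}^2\le2$. Thus
$$
\mathbb E_x\widehat T=T(x),\qquad\operatorname{Var}_x\widehat T\le2/(a^4d).
$$
By Chebyshev's inequality, $T(x)>\widehat T+2a^{-2}(\alpha d)^{-1/2}$ with probability at most $\alpha/2$. The total miscoverage is at most $\alpha$.

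*Length.* At $x(\psi,\mathbf c)$ we have $T=0$ and the same variance bound. The first branch therefore contributes at most $C(d^{-1/2}+n^{-1})\le C/\sqrt m$ to the expected length.

The length of the second branch has bounded second moment. If $\psi$ is far, that branch is used only outside $\mathcal E$. By the Cauchy–Schwarz inequality, it then contributes $o(1/n)$. ∎

### B.4 Proof of Lemma 3.7

Let $(\beta_i)$ satisfy $\psi$, and fix $\mu\in[0,1]$. We build a random parameter with first coordinate $\mu$.

Draw $c^i$ uniformly from $\mathcal C_{\beta_i}$, independently over $i$, and set $\xi_{ic^i}=1$. In each clause, set $f_{o,\psi(o)}=1$ for one slot holding a true literal, and $g_{o,\psi(o)}=1$ for the other two slots. All remaining weights are zero. Set
$$
\sigma_r=1-\mu,\qquad\sigma'_\ell=Dw_\ell-\sum_of_{o\ell}.
$$
These slacks are nonnegative, because only true literals receive $f$-weight and each fills at most $D$ slots. The resulting $x\ge0$ satisfies $Ax=b^\psi$.

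Let $\mathbb P'$ be the induced law of $y$. Validity gives $\mathbb P'(\mu\in\mathcal I)\ge1-\alpha$.

Under both $\mathbb P'$ and $\mathbb P_\psi$, the vector $y'$ and the $3n$ blocks of $y''$ are independent, and $y'$ has the same law. The pair $(y''_{ij0},y''_{ij1})$ has mean $(a,0)$ or $(0,a)$ according to the bit $c^i_j$. By Lemma 3.4, corresponding blocks differ by at most $1/n^2$ in total variation. Hence $\mathbb P_\psi(\mu\in\mathcal I)\ge1-\alpha-3/n$. Integrate over $\mu\in[0,1]$. ∎

### B.5 Proofs of Theorem 3.1 and its corollaries

Part (i) is Lemma 3.6.

For (ii), let $\chi$ be a 3-CNF formula with $N$ clauses. Take $n=\lceil N(\log_22N)^{\kappa_0}\rceil$ and compute $\psi$ by the PCP theorem. Sample $y\sim\mathbb P_\psi$ and compute $U=|\mathcal I_n(y)\cap[0,1]|$.

- If $\chi$ is satisfiable, Lemma 3.7 gives $\mathbb EU\ge1-\alpha-3/n$.
- If not, $\mathbb P_\psi$ is a mixture over $\mathcal H_n$, so $\mathbb EU\le(1-\alpha)/2$.

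Since $0\le U\le1$, a constant number of repetitions decides $\chi$ with error at most $1/3$. If $\mathcal I_n$ runs in time $t$, this takes time $(t+n)^{O(1)}$, which proves the first claim. For circuits we obtain polynomial-size randomized circuits for 3-SAT. Amplifying and fixing their random bits gives the second claim. Finally, $m=O(N\log^{\kappa_0+1}N)$, so $\kappa=\kappa_0+2$ gives running time $2^{o(N)}$ in the third.

Corollary 3.2 is immediate from (i) and (ii).

For Corollary 3.3, Håstad et al. (1999) provide a polynomial-time map $G:\{0,1\}^s\to\{0,1\}^{2s}$ whose output on a uniform seed is indistinguishable from uniform by polynomial-size circuits. Let $s=\lfloor n^{\eta}\rfloor$ for a sufficiently small rational $\eta>0$. By the Cook–Levin and PCP theorems, each $\zeta\in\{0,1\}^{2s}$ can be mapped efficiently to an $n$-formula $\psi_\zeta$ that is satisfiable if $\zeta$ is in the range of $G$ and far otherwise.

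The prior is the law of $x(\psi_\zeta,\mathbf c)$ for uniform $\zeta$ and $\mathbf c$. Since $\psi_\zeta$ is far with probability at least $1-2^{-s}$, Lemma 3.6 bounds the average length of $\mathcal I_n^*$ by $C/\sqrt m$.

If instead $\zeta$ is the image of a uniform seed, Lemma 3.7 gives $\mathbb EU\ge1-\alpha-3/n$. A polynomial-size randomized circuit can, given $\zeta$, generate $U$ and accept with probability $U$, up to negligible rounding. Hence $\mathbb EU$ changes by $o(1)$ when $\zeta$ is made uniform. ∎

## C Proofs in Section 4

### C.1 Proof of Lemma 4.2

Let $\mu=h^\top x$. Let $\Pi$ and $\Pi_\mu$ be the projections onto the polyhedra $K\mathcal X$ and $K\{x'\in\mathcal X:h^\top x'=\mu\}$. The LLR is a difference of squared distances, so $\nabla_y\lambda=2(\Pi y-\Pi_\mu y)$.

By (P) with $z=\Pi_\mu y$, we have $\|\nabla_y\lambda\|^2\le4\lambda$. Thus $\sqrt{\lambda+\eta}$ is $1$-Lipschitz for every $\eta>0$, and so is $\sqrt\lambda$.

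By Gaussian isoperimetry (Borell, 1975), the $t$-neighborhood of a set of probability at least $1/2$ has probability at least $\Phi(t)$. Applying this to $\{\lambda=0\}$ gives $\mathbb P_x(\sqrt\lambda\le z_{\alpha/2})\ge1-\alpha/2$. ∎

### C.2 Proof of Theorem 4.1(i)

We have
$$
1-\phi(t)=a\int_{-1}^1(1-|r|)\,\Phi'(a(r-t))\,dr>0 .
$$
The normal density $\Phi'$ is strictly concave on $[-1,1]$, and $2a<1$. Hence $\phi$ is even and strictly convex on $[-1,1]$. It follows that $\phi(0)<\phi(1)$ and
$$
\phi(t)\le\phi(1)-\nu(1-|t|)\qquad\text{for }|t|\le1. \tag{C.1}
$$
Let $(a\bar u,\bar v)$ be the projection of $y$ onto the box $[-a,a]^d\times[-1,1]^d$, which contains $K\mathcal X_0$. Let $R_0$ be the squared distance from $y$ to this box, and let $H=\|\bar u\|_1$. As a sum of $d$ independent variables in $[0,1]$, $H$ has variance at most $d/4$.

*Coverage.* Let $(\mu,u,s,v)\in\mathcal X_0$ be the true parameter. By (C.1) and the first constraint in (4.1),
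$$
\mathbb EH=\sum_j\phi(u_j)\le\phi(1)d-\nu\gamma\mu d .
$$
By Chebyshev's inequality, $H\le L-\nu\gamma\mu d$ with probability at least $3/4$. For large $d$ we have $L\le(1-\gamma)d$, so on this event $(\mu,\bar u,1,\bar v)\in\mathcal X_0$. This point attains $R_0$, so $\lambda(\mu,y)=0$. Lemma 4.2 gives coverage at every level.

*Length.* Let the true parameter be $(0,u^*,0,0)$ with $u^*\in\{\pm1\}^d$, so that $\mathbb EH=\phi(1)d$. Put
$$
W=(H-L)_+,\qquad G=\sum_j|\bar u_j|\mathbf 1\{|\bar u_j|<1\},\qquad B=\#\{j:|\bar v_j|=1\}.
$$
Then $\mathbb EW^2\le d/4$. Each of $G$ and $B$ is a sum of $d$ i.i.d. variables in $[0,1]$ with a fixed positive mean. Hence, for some constant $\eta>0$, the event $\{W\le\eta d\le\min(G,B)\}$ has probability $1-O(1/d)$. Outside this event we use $|\mathcal I_{\mathsf{OSB}}|\le1$.

On the event, multiply the coordinates of $\bar u$ with $|\bar u_j|<1$ by $1-W/G$. This gives $u'$ with $\|u'\|_1\le L$, so $(0,u',1,\bar v)\in\mathcal X_0$. The modified coordinates had zero residual, so the squared residual of this point is at most $R_0+W^2/G$.

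By (P), every $(\mu,u,s,v)\in\mathcal X_0$ whose squared residual is within $z^2_{\alpha/2}$ of the minimum therefore satisfies
$$
a^2\|u-\bar u\|^2+\|v-\bar v\|^2\le\Delta^2:=z^2_{\alpha/2}+W^2/(\eta d).
$$
This implies $\|u\|_1\ge H-\sqrt d\,\Delta/a$. Since $\|v\|_\infty\le s$, it also implies $1-s\le\Delta/\sqrt{\eta d}$. The second constraint in (4.1) now yields
$$
0\le\nu\gamma d\mu\le|L-H|+(a^{-1}+\eta^{-1/2})\sqrt d\,\Delta .
$$
The right side has expectation at most $C\sqrt d$, so the expected length is at most $C/\sqrt d$. ∎

### C.3 Proof of Theorem 4.1(ii)

Let $\mathcal Q=\{u\in[-1,1]^d:\|u\|_1\le(1-\gamma)d\}$. Since $L\ge\nu d$, the second constraint in (4.1) is vacuous at $s=0$. Thus
$$
(0,u,0,0)\in\mathcal X_0\ \text{ for } u\in[-1,1]^d,\qquad(1,u,0,0)\in\mathcal X_0\ \text{ for } u\in\mathcal Q. \tag{C.2}
$$
Draw $J=\lceil e^{d/12}\rceil$ independent uniform points $u^1,\dots,u^J\in\{\pm1\}^d$. Let $\mathcal X'$ be the convex hull of $\mathcal X_0$ and the points $(1,u^i,0,0)$. By (C.2), it contains $(\mu,u^i,0,0)$ for every $\mu\in[0,1]$.

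*Step 1: a fixed closed half-space containing $\mathcal X_0$ fails to contain $\mathcal X'$ with probability at most $Je^{-d/6}$.*

Let $w$ be the $u$-component of its outer normal. If $(1,u,0,0)$ lies outside it, then (C.2) gives $w^\top u>\max_{u'\in\mathcal Q}w^\top u'$. Since $\gamma<1/4$, this maximum is at least the sum $\Sigma$ of the $3d/4$ largest values $|w_j|$.

Let $\omega$ be the smallest of those values. Let $N$ count the indices among them at which $u_j$ and $w_j$ have opposite signs. Then
$$
w^\top u\le\Sigma-2\omega N+\omega d/4 ,
$$
so we must have $\omega>0$ and $N<d/8$. When $\omega>0$ and $u$ is uniform, $N$ is binomial with parameters $3d/4$ and $1/2$. Hoeffding's inequality gives $\mathbb P(N<d/8)\le e^{-d/6}$, and a union bound completes the step.

*Step 2: a fixed query rarely detects the new points.*

Let $x_F$ minimize $F$ over $\mathcal X_0$. For $t<F(x_F)$, the closed convex set $\{F\le t\}$ is disjoint from the compact set $\mathcal X_0$. Some closed half-space therefore contains $\mathcal X_0$ and misses $\{F\le t\}$. By Step 1, $\mathcal X'$ meets $\{F\le t\}$ with probability at most $Je^{-d/6}$.

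These events increase with $t$. Hence $x_F$ also minimizes $F$ over $\mathcal X'$, except with probability at most $Je^{-d/6}$.

*Step 3: the new points mimic $\bar{\mathbb P}$.*

Let $\mathbb P_J$ be the law of $y$ when $x^*=(\mu,u^i,0,0)$ with $i$ uniform. It does not depend on $\mu$. Its density with respect to $\bar{\mathbb P}$ is an average of $J$ independent terms with mean one. With $\rho$ as in (B.1),
$$
\mathbb E\,\chi^2(\mathbb P_J\,\|\,\bar{\mathbb P})=\frac{(1+\rho)^d-1}J\longrightarrow0 .
$$

*Conclusion.* Fix an oracle for $\mathcal X_0$. Give $\mathcal X'$ an oracle that returns the same answer whenever that answer remains correct. Run the method with both oracles, using the same random bits and the same $y\sim\bar{\mathbb P}$, drawn independently of the $u^i$.

The queries in the run on $\mathcal X_0$ are independent of the $u^i$. By Step 2, the two runs differ with probability at most $e^{d/15}Je^{-d/6}=o(1)$.

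For each $\mu\in[0,1]$, validity on $\mathcal X'$ gives coverage of $\mu$ with probability at least $1-\alpha$ under $\mathbb P_J$. By Step 3 and the coupling, the run on $\mathcal X_0$ covers $\mu$ with probability at least $1-\alpha-o(1)$ under $\bar{\mathbb P}$, uniformly in $\mu$. Integrate over $\mu$. ∎

### C.4 Proof of Theorem 4.1(iii)

Given an $n$-formula $\psi$, consider the pairs $(x^0,x)$, with $x$ as in Section 3.1, that satisfy
$$
x\ge0,\qquad x_1\le1,\qquad Ax=x_1b^\psi,\qquad x^0\in(1-x_1)\mathcal X_0 .
$$
This set is bounded, because $A$ is nonnegative and has no zero column. With $d$ bounded auxiliary variables for the $\ell_1$ norm, it is described by polynomially many inequalities, computable in polynomial time.

Let $u(x)_{ij}=\theta_{ij0}-\theta_{ij1}$. Compose $K$ and $h$ from Section 4 with the linear map
$$
(x^0,x)\mapsto x^0+(x_1,u(x),0,0).
$$
If $x_1=0$, then $x=0$. So the image of this map is the convex hull of $\mathcal X_0$ and the points $(1,u(x),0,0)$ with $x\ge0$, $Ax=b^\psi$ and $x_1=1$.

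*Suppose $\psi$ is far.* For such $x$ we have $\theta_{ij0}+\theta_{ij1}=1$, so
$$
\theta_{ij0}\theta_{ij1}=\tfrac14\big(1-u(x)_{ij}^2\big)\le1-|u(x)_{ij}| .
$$
Lemma 3.5 with $\eta=0$ gives $1-\|u(x)\|_1/d\ge T(x)\ge1/C_1>\gamma$. By (C.2), the image is exactly $\mathcal X_0$. The input therefore has the same set of pairs $(Kx,h^\top x)$ as in (i).

*Suppose $\psi$ is satisfiable.* By the construction in Appendix B.4 and (C.2), the image contains $(\mu,u,0,0)$ for all $\mu\in[0,1]$ whenever $u_{ij}=(-1)^{c^i_j}$ with $c^i\in\mathcal C_{\beta_i}$. By Lemma 3.4, the uniform mixture over these $u$ is within $3/(2n)$ of $\bar{\mathbb P}$ in total variation. Every valid method thus has
$$
\bar{\mathbb E}|\mathcal I\cap[0,1]|\ge1-\alpha-3/(2n).
$$

If the conclusion of (iii) failed, this expectation would be at most $(1-\alpha)/2$ for every far $\psi$ and all large $n$. Sampling from $\bar{\mathbb P}$ would then decide 3-SAT, as in Appendix B.5. ∎

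## D Proofs in Section 5

We prove Theorem 5.1 by reduction from the following NP-complete problem (Fortune, Hopcroft and Wyllie, 1980). Given a directed graph with vertex set $V$ and distinct vertices $s_1,t_1,s_2,t_2$, decide whether there are vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$.

Without changing the answer, delete all arcs entering $s_2$, add the arc $(s_1,t_2)$, and add isolated vertices so that $|V|$ is large. Let $E$ be one plus the number of arcs, $N=(|V|+E)^{\lceil2/\epsilon\rceil}$ and $m=E+N$.

*The instance.* The nonnegative unknowns are $\pi_i$ for each vertex, $\sigma_e$ for each arc, and $v^+,v^-\in\mathbb R^N$. Define
$$
b_e=\pi_j-\pi_i+\sigma_e\ \text{ for } e=(i,j),\qquad b_0=\mathbf 1^\top(v^++v^-)-\pi_{t_2}+\pi_{s_1},\qquad v=v^+-v^- .
$$
Set $Kx=(m^2b,v)$ and $h^\top x=\pi_{s_2}-\pi_{t_1}$. Split $y=(y',y'')$ and $\varepsilon=(\varepsilon',\varepsilon'')$ accordingly.

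Adding a constant to $\pi$ changes nothing. So a triple $(b,v,\mu)$ arises from some $x\ge0$ with $h^\top x=\mu$ exactly when some $\pi\in\mathbb R^V$ satisfies
$$
\pi_j-\pi_i\le b_{(i,j)}\ \text{ for all arcs},\qquad\pi_{s_2}-\pi_{t_1}=\mu,\qquad\|v\|_1\le b_0+\pi_{t_2}-\pi_{s_1}. \tag{D.1}
$$
Let $R(b)$ be $b_0$ plus the minimum of $\sum_{e\in P}b_e$ over simple paths $P$ from $s_1$ to $t_2$. Then $R$ is $1$-Lipschitz in $\ell_1$, and (D.1) implies $\|v\|_1\le R(b)$.

Let $(b^*,v^*,\mu^*)$ be the true triple. Projections are $1$-Lipschitz, so the least-squares fit $(b,v)$, with or without the restriction $h^\top x=\mu^*$, satisfies
$$
\|b-b^*\|_1\le\sqrt E\,\|\varepsilon\|/m^2\le\eta:=\|\varepsilon\|/m. \tag{D.2}
$$

*Case 1: there are no disjoint paths.* Fix any true $x\ge0$. The equality in (D.1), with $\mu=\mu^*$, amounts to adding arcs $(t_1,s_2)$ and $(s_2,t_1)$ of lengths $\mu^*$ and $-\mu^*$.

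A simple path from $s_1$ to $t_2$ that visits $s_2$ must enter it through $(t_1,s_2)$, and would then contain two disjoint paths of the required kind. So the new arcs create no new simple path from $s_1$ to $t_2$.

For a feasible system of difference constraints, the maximum of $\pi_{t_2}-\pi_{s_1}$ equals the length of a shortest simple path from $s_1$ to $t_2$. Hence $(b^*,v,\mu^*)$ satisfies (D.1) for every $v$ with $\|v\|_1\le R(b^*)$.

Let $(\hat b,\hat v)$ be the unrestricted fit. By (D.2), $\|\hat v\|_1\le R(b^*)+\eta$, and $R(b^*)\ge\|v^*\|_1\ge0$. Shrinking $\hat v$ therefore gives $v'$ with $\|v'\|_1\le R(b^*)$ and $\|v'-\hat v\|\le\eta$. Since $\|y''-\hat v\|\le\|\varepsilon\|$,
$$
\lambda(\mu^*,y)\le\|\varepsilon'\|^2+\|y''-v'\|^2-\|y''-\hat v\|^2\le\|\varepsilon'\|^2+3\|\varepsilon\|^2/m .
$$
The right side has mean $E+3$. By Markov's inequality, $\mathsf{MQ}_{1-\alpha}\le(E+3)/\alpha\le m^\epsilon$ when $|V|$ is large.

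*Case 2: there are disjoint paths $P_1$ and $P_2$.* Take the true parameter with $\pi=0$, $v^\pm=0$, $\sigma_e=0$ on $P_1\cup P_2$, and $\sigma_e=m$ elsewhere. Then $\mu^*=0$ and $b_0^*=0$.

Every path from $s_1$ to $t_2$ uses an arc outside $P_1\cup P_2$, so $R(b^*)\ge m$. With probability tending to one, $\|\varepsilon''\|_1\le m$. On that event $(b^*,y'')$ is attainable for some $\mu$, so the unrestricted minimum is at most $\|\varepsilon'\|^2$.

For the restricted fit $(\tilde b,\tilde v)$, sum the constraints (D.1) along $P_1$ and $P_2$ and use $\pi_{s_2}=\pi_{t_1}$. Together with (D.2), this gives
$$
\|\tilde v\|_1\le\tilde b_0+\sum_{e\in P_1\cup P_2}\tilde b_e\le\eta .
$$
Consequently, with probability tending to one,
$$
\lambda(0,y)\ge\|\varepsilon''\|^2-2\|\varepsilon\|^2/m-\|\varepsilon'\|^2 .
$$
Since $E\le\sqrt m$, the right side divided by $m$ tends to one in probability. Hence $\mathsf{MQ}_{0,1-\alpha}\ge(1-\epsilon)m$ when $|V|$ is large. ∎
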